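\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\sO}{\mathcal O}
\newcommand{\sC}{\mathcal C}
\newcommand{\sD}{\mathcal D}
\newcommand{\sP}{\mathcal P}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\sR}{\mathcal R}
\newcommand{\sS}{\mathcal S}
\newcommand{\sX}{\mathcal X}
\newcommand{\sY}{\mathcal Y}
\newcommand{\Car}{\mathsf C}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}

\title[Stability of fibrations in positive characteristic]{Stability of fibrations in positive characteristic via liftings modulo $p^2$}
\author{Claude}
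\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p\geq5$ and $X$ a smooth proper variety over $k$ admitting a lifting to $W_2(k)$. We show that a fibration of $X$ over a curve of genus at least two extends uniquely to every infinitesimal deformation of $X$, in equal or mixed characteristic. The same holds for separable fibrations over a base of any dimension under a slope inequality, which is satisfied by almost all reductions of a smooth projective variety of general type. We also determine when the Frobenius twist in van Dobben de Bruyn's lifting theorem can occur. Over a $p$-adic ring of ramification index $e$, a fibration over a curve of genus at least two can specialize to an inseparable morphism of smooth varieties if and only if $e\geq p$.
\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be an algebraically closed field of characteristic $p>0$ and $f:X\to Y$ a morphism of smooth proper connected varieties over $k$. We call $f$ a \emph{fibration} if $f_*\sO_X=\sO_Y$, and \emph{separable} if $k(X)/k(Y)$ is separable. A fibration over a curve is always separable. A deformation of $X$ means a flat deformation over an Artinian local ring with residue field $k$, in which $p$ need not vanish. We say that $f$ is \emph{stable} if every deformation $X_A$ of $X$ admits a morphism $X_A\to Y_A$ to a deformation of $Y$ extending $f$, unique up to unique isomorphism. Over the complex numbers, fibrations over curves of higher genus are governed by topology:

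\begin{theorem}[Theorem 4.7 \cite{Siu}, Beauville's appendix to \cite{Cat}]
Let $g\geq2$. A compact K\"ahler manifold maps onto a curve of genus $\geq g$ if and only if its fundamental group maps onto that of a curve of genus $g$.
\end{theorem}

Such fibrations persist under deformation, and Catanese \cite{Cat} extended this to fibrations of Albanese general type. In characteristic $p$, a fibration with $Rf_*\sO_X=\sO_Y$ is stable, by Burns--Wahl \cite{BW} and Cynk--van Straten \cite{CvS}. Partsch \cite{Pa} proved the stability of elliptic fibre bundles over curves of genus $\geq2$. For arbitrary fibres, the strongest result known to us is due to van Dobben de Bruyn:

\begin{theorem}[Theorem 2 \cite{vDdB}]\label{vddb}
Let $f:X\to C$ be a fibration over a curve of genus $\geq2$, and $\sX$ a smooth proper lifting of $X$ to a discrete valuation ring of characteristic zero. Then $f$ lifts to $\sX$ after extending the ring and composing $f$ with a power of the Frobenius of $C$.
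\end{theorem}

Its proof uses the fundamental group of the generic fibre, so it does not apply to infinitesimal liftings and does not detect inseparable morphisms. Two questions remain. Does $f$ itself lift along a lifting of $X$ to $W_2=W_2(k)$, or to $W_m(k)$? Is the Frobenius twist ever needed? This paper answers the first for $p\geq5$ and the second for all $p$.

Suppose that $Y$ has dimension $n\geq1$, and take degrees and slopes with respect to an ample divisor $H$ on $Y$. Let $F$ be the absolute Frobenius. Following Langer \cite{La}, put
$$
L_{\max}(E)=\lim_{j}p^{-j}\mu_{\max}(F^{j*}E),\qquad L_{\min}(E)=\lim_{j}p^{-j}\mu_{\min}(F^{j*}E)
$$
for a torsion-free sheaf $E$.

\begin{theorem}\label{main}
Let $f:X\to Y$ be a separable fibration. Suppose that $X$ lifts to $W_2$ and that
\begin{equation}\label{hyp}
p\,L_{\min}(\Omega_Y)>(3n+1)\,K_Y\cdot H^{n-1}>0.
\end{equation}
Then $\Hom(G,R^1f_*\sO_X)=0$ for every torsion-free sheaf $G$ with $L_{\min}(G)>0$, and $f$ is stable. In particular $Y$ lifts to $W_2$.
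\end{theorem}

No lifting of $Y$ or of $f$ is assumed. Multiple fibres are allowed, and the geometric generic fibre need not be normal.

\begin{corollary}\label{cor}
\begin{itemize}
\item[(i)] Let $p\geq5$ and let $X$ lift to $W_2$. Every fibration of $X$ over a curve of genus $\geq2$ is stable. It extends to every smooth proper scheme with special fibre $X$ over a complete noetherian local ring with residue field $k$.
\item[(ii)] Spread out a smooth complex projective variety of general type over a finitely generated subring $B\subset\mathbb C$. After shrinking $\Spec B$, every geometric fibre $Y$ over a closed point satisfies \eqref{hyp}. Thus every separable fibration of a $W_2$-liftable variety over $Y$ is stable.
\end{itemize}
\end{corollary}

\begin{theorem}\label{twist}
Let $\Lambda$ be a complete discrete valuation ring of mixed characteristic, with residue field $k$ and absolute ramification index $e$. Consider morphisms $g:\sX\to\sC$ of smooth proper $\Lambda$-schemes, where $\sC$ is a curve of genus $\geq2$ and the morphism of generic fibres is a fibration.
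\begin{itemize}
\item[(i)] If $e<p$, the morphism $g_k$ of special fibres is a fibration.
\item[(ii)] If $e\geq p^r$ with $r\geq1$, there is such a $g$, with $\sX$ projective of relative dimension two, for which $g_k$ factors through the $r$-fold Frobenius of a curve.
\end{itemize}
\end{theorem}

\begin{remark}
The examples in (ii) show that liftability to $W_2$ cannot be replaced by liftability to characteristic zero in Theorem \ref{main}; see Remark \ref{last}. We do not claim that the constant in \eqref{hyp} is optimal, and we leave Corollary \ref{cor} (i) open for $p=2,3$.
\end{remark}

The idea is that the Deligne--Illusie splitting on $X$ turns a positive subsheaf of $R^1f_*\sO_X$ into a sheaf which is about $p$ times as positive. This process loses degree in two ways: through the failure of $f$ to lift, and along the wild fibres. In \S2 we show that each wild fibre produces a gain which makes up for its loss. In \S3 we compare slopes and prove Theorem \ref{main} and its corollary. In \S4 we prove Theorem \ref{twist}.

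\section{Pole estimates}
In this section $p\geq5$, $f$ is a separable fibration, and a $W_2$-lifting of $X$ is fixed. Put $K=k(Y)$ and let $X_K$ be the generic fibre. All differentials are taken over $k$. By separability, pull-back is injective on the exterior powers of $\Omega_K$. We write $\Car$ for the Cartier operator and $\delta$ for the \v Cech differential.

\subsection{Deligne--Illusie's cocycles}
Fix a finite affine covering $\{X_\alpha\}$ of $X$, and lift Frobenius modulo $p^2$ on each member. We use the construction of \cite{DI} in the \v Cech form given in Lemma 2.1 \cite{LSZ}.

\begin{lemma}[\S2 \cite{DI}]\label{DI}
There are $p$-linear maps $\zeta_\alpha:\Omega_{X_\alpha}\to\Omega_{X_\alpha}$ and $h_{\alpha\beta}:\Omega_{X_{\alpha\beta}}\to\sO_{X_{\alpha\beta}}$ such that
$$
d\zeta_\alpha=0,\qquad \Car\zeta_\alpha=\mathrm{id},\qquad \zeta_\beta-\zeta_\alpha=dh_{\alpha\beta},\qquad h_{\alpha\beta}+h_{\beta\gamma}=h_{\alpha\gamma}.
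$$
\end{lemma}

Consider pairs $(c,w)$ on $X_K$, where $c$ is a $1$-cocycle of functions and $w$ is a $0$-cochain of closed $1$-forms with $\delta w=dc$. Let $V$ be the group of such pairs modulo those of the form $(\delta v,dv+f^*\eta)$, where $v$ is a $0$-cochain of functions and $\eta\in\Omega_K$ is closed. It is a $K$-vector space by $a\cdot(c,w)=(a^pc,a^pw)$. Put
$$
R=H^1(X_K,\sO),\qquad Q=H^0(X_K,\Omega_X)/\Omega_K .
$$
Let $\sR\subset R$ and $\sQ\subset Q$ be the images of $R^1f_*\sO_X$ and $f_*\Omega_X$. These are torsion-free coherent sheaves on $Y$. We have $K$-linear maps
\begin{align*}
\iota&:R\to V, & [c]&\mapsto(c^p,0),\\
\sigma&:H^0(X_K,\Omega_X)\to V, & w&\mapsto(h(w),\zeta(w)),\\
\Car&:V\to Q, & (c,w)&\mapsto \Car(w_\alpha).
\end{align*}
Here $\Car\iota=0$, and $\Car\sigma$ is the projection. The map $\iota$ is injective. Indeed, if $(c^p,0)=(\delta v,dv+f^*\eta)$, then $\Car\eta=0$, so $\eta=d\gamma$ with $\gamma\in K$. Hence $v+\gamma=u^p$ for a cochain $u$, and $c=\delta u$.

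In the other direction, define
$$
\rho_0:V\to F_*R,\quad (c,w)\mapsto[c],\qquad
\rho_1:\ker\rho_0\to F_*Q,\quad(\delta v,w)\mapsto w-dv .
$$
The map $\rho_1$ is injective, because an element of $\Omega_K$ with closed pull-back is closed. Finally, put
$$
s=\sigma\circ f^*:\Omega_K\to V,\qquad M=s(\Omega_Y)\subset V .
$$
The main task is to prove that $M=0$.

\subsection{Wild points}
Let $y\in Y$ be a point of codimension one, $t$ a uniformizer of $\sO_y=\sO_{Y,y}$, and $X_{(y)}=X\times_Y\Spec\sO_y$. Write $\sum m_i\Phi_i$ for the divisor of $t$ on $X_{(y)}$. For a cochain $u$ of functions or forms on $X_K$, define its \emph{pole order} by
$$
|u|=\min\{a\in\mathbb Q_{\geq0}:\ \ord_{\Phi_i}(u)\geq-am_i\ \text{for all } i\}.
$$
The condition is imposed on every entry of $u$ whose chart meets $\Phi_i$. For $\omega\in\Omega_K$, let $|\omega|_Y$ be the least integer $a\geq0$ with $t^a\omega\in\Omega_{Y,y}$. Since $f_*\Omega_X$ is coherent,
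$$
b=\max\{|\omega|_Y:\ \omega\in\Omega_K,\ |f^*\omega|=0\}
$$
is finite. For an integer $a\geq0$, the bound $|f^*\omega|\leq a$ implies $|\omega|_Y\leq a+b$.

Call $y$ \emph{wild} if $H^1(X_{(y)},\sO)$ has nonzero torsion. There are finitely many wild points. Every torsion class is of the form $[\delta v]$, where $v$ is a $0$-cochain on $X_K$ with $|\delta v|=0$. The class determines $v$ up to elements of $K$ and regular cochains. Call the least possible value of $|v|$ the \emph{order} of the class. The orders have bounded denominators, and they are at most $a$ if $t^a$ kills the torsion. For wild $y$, let $\nu>0$ be the largest order, and put
$$
\ell=\ell_y=\Big\lceil \nu+\frac1{\min_i m_i}\Big\rceil .
$$
Put $\ell_y=0$ if $y$ is not wild. For an integer $a\geq0$, let $V_y(a)\subset V$ be the $\sO_y$-submodule of classes represented by a pair with $|c|,|w|\leq a$. By $p$-linearity,
\begin{equation}\label{frob}
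|w|\leq a/p\quad\Longrightarrow\quad\sigma(w)\in V_y(a).
\end{equation}

\begin{lemma}\label{primitive}
Let $a\geq0$ be an integer, with $a=0$ if $y$ is not wild. Let $(c,w)$ be a pair with $|c|,|w|\leq a$. Then $[c]\in t^{-a}\sR_y$. If $[c]=0$ in $R$, then $c=\delta v$ for some $v$ with $|w-dv|\leq a+\ell$.
\end{lemma}

\begin{proof}
The cocycle $t^ac$ is regular, which gives the first assertion. If $[c]=0$, its class on $X_{(y)}$ is torsion. When $y$ is not wild we can take $v$ regular. Otherwise we can take $|v|\leq a+\nu$. Differentiation lowers each $\ord_{\Phi_i}$ by at most one, so $|dv|\leq a+\ell$.
\end{proof}

\begin{lemma}\label{forms}
If $y$ is wild, one of the following holds:
\begin{itemize}
\item[(A)] $b\geq3\ell/2$;
\item[(B)] $\ell=b=1$, and some $\omega\in\Omega_K$ has $|\omega|_Y=2$ and $|f^*\omega|\leq2/p$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a class $[\delta v]$ of order $\nu$, with $|v|=\nu$. The class $[\delta(v^p)]$ is also torsion, so
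$$
v^p=\gamma+v',\qquad\gamma\in K,\quad|v'|\leq\nu .
$$
Hence $m=p\nu$ is an integer and $\gamma=u/t^m$ with $u\in\sO_y^\times$. Put $\omega=d\gamma$. Then $f^*\omega=-dv'$, which gives
$$
|f^*\omega|\leq\nu+\frac1{\min_im_i}\leq\ell,\qquad b\geq|\omega|_Y-\ell .
$$

Suppose that $p\nmid m$. Then $|\omega|_Y=m+1$. From $p\ord_{\Phi_i}(v)=-mm_i$ we see that $p\mid m_i$ for all $i$. Thus $|f^*\omega|\leq(m+1)/p$ and $m+1>p(\ell-1)$.

Suppose that $p\mid m$. Then $\nu$ is an integer and $\ell=\nu+1\geq2$. If $u\equiv u_1^p\pmod t$, then $|v-u_1/t^\nu|<\nu$, contrary to the choice of $v$. So the residue of $u$ is not a $p$-th power, and $du\not\equiv0\pmod t$. Hence $|\omega|_Y=m=p(\ell-1)$.

In both cases $b\geq(p-1)\ell-p$. For $\ell\geq2$ and $p\geq5$ this gives (A). If $\ell=1$, we are in the first case and $b\geq m$. Then either $b\geq2$, which is (A), or $b=m=1$, which is (B).
\end{proof}

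\begin{proposition}\label{gain}
If $y$ is wild, there is $z_y\in s(\Omega_K)\cap V_y(2\ell)$ with $t^{\ell-1}\cdot z_y\notin M_y$. In particular $M\neq0$.
\end{proposition}

\begin{proof}
{\itshape Step 1: Forms in the kernel of $s$.} Suppose that $s(\xi)=0$ and $|f^*\xi|\leq a/p$ for an integer $a\geq0$. Apply Lemma \ref{primitive} to the pair $(h(f^*\xi),\zeta(f^*\xi))$. We get a closed form $\zeta(f^*\xi)-dv$ of pole order at most $a+\ell$. Since $s(\xi)=0$, it equals $f^*\eta$ for a closed $\eta\in\Omega_K$. Then $|\eta|_Y\leq a+\ell+b$ and $\Car\eta=\xi$. The Cartier operator is $p^{-1}$-linear and preserves regularity, so
\begin{equation}\label{kernel}
|\xi|_Y\leq\Big\lceil\frac{a+\ell+b}{p}\Big\rceil .
\end{equation}

{\itshape Step 2: Case (A).} Choose $\omega$ with $|\omega|_Y=b$ and $|f^*\omega|=0$, and put $z_y=s(\omega)\in V_y(0)$. Suppose that $t^{\ell-1}\cdot z_y\in M_y$. Then $z_y=s(\omega')$ with $|\omega'|_Y\leq\ell-1<b$. Apply \eqref{kernel} to $\xi=\omega-\omega'$ with $a=p(\ell-1)$. It gives $b\leq\ell-1+\lceil(\ell+b)/p\rceil$, that is, $(p-1)b<(p+1)\ell$. As $p\geq5$, this contradicts $b\geq3\ell/2$.

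{\itshape Step 3: Case (B).} Take $\omega$ as in (B) and put $z_y=s(\omega)$. By \eqref{frob} it lies in $V_y(2)$. If $z_y=s(\omega')$ with $\omega'$ regular, then \eqref{kernel} for $\xi=\omega-\omega'$ and $a=2$ gives $2\leq\lceil4/p\rceil=1$, which is false.
\end{proof}

\subsection{Codimension two}
The next lemma uses the standard argument, due to Hochster and Huneke, that ideals in a regular ring are tightly closed.

\begin{lemma}\label{codim2}
If there are no wild points, then $R^1f_*\sO_X=\sR$.
\end{lemma}

\begin{proof}
Replace $Y$ by the spectrum of one of its local rings $B$, and suppose that $H^1(X,\sO)$ has nonzero torsion. The torsion is supported in codimension $\geq2$, so it is killed by a regular sequence $g,g'$ in $B$. For each power $q$ of $p$, the inclusion $B/g^q\subset H^0(\sO_X/g^q)$ has this torsion module as cokernel.

Let $w\in H^0(\sO_X/g)$. Its $q$-th power is well defined modulo $g^q$. Thus there are $a,a_q\in B$ with
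$$
g'w\equiv a\pmod g,\qquad gw^q\equiv a_q\pmod{g^q}.
$$
It follows that $ga^q\equiv g'^qa_q\pmod{g^qB}$. By flatness of Frobenius, $g$ lies in the $q$-th Frobenius power of the ideal $((g,g'):a)$ for every $q$. So this is the unit ideal, and $a\in(g,g')$.

After subtracting an element of $B$ from $w$, we may therefore take $a=0$. Then $a_q\in g^qB$, so a local lifting $\tilde w$ of $w$ satisfies $\tilde w^q\in g^{q-1}\sO_X$ for all $q$. As $X$ is normal, $\tilde w\in g\sO_X$. Hence $B/g=H^0(\sO_X/g)$ and the torsion vanishes, a contradiction.
\end{proof}

\section{Stability of fibrations}
We keep the notation of \S2 and assume \eqref{hyp}. Put
$$
\mu=L_{\min}(\Omega_Y),\qquad\kappa=K_Y\cdot H^{n-1}.
$$
Since $\kappa\geq n\mu>0$, we have $p>n(3n+1)$. In particular $p\geq5$, so \S2 applies. Put
$$
\Delta=\sum_y\ell_y\,\overline{\{y\}},\qquad D=\Delta\cdot H^{n-1},\qquad\lambda=L_{\max}(\sR\oplus\sQ),
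$$
with $L_{\max}(0)=-\infty$.

\subsection{Slopes}
In this subsection, maps of sheaves need only be defined outside a closed subset of codimension two. We use two facts from \cite{La}. For $j\gg0$ the Harder--Narasimhan factors of $F^{j*}E$ are strongly semistable (Theorem 2.7 there). Tensor products of strongly semistable sheaves are strongly semistable modulo torsion (Theorem 6.1 there, after Ramanan--Ramanathan). Thus the limit defining $L_{\max}$ is attained, and $L_{\max}$ is additive on tensor products.

\begin{lemma}\label{push}
For a torsion-free sheaf $E$ on $Y$,
$$
p\,L_{\max}(F_*E)\leq L_{\max}(E)+(p-1)\kappa .
$$
\end{lemma}

\begin{proof}
The powers of the ideal of the diagonal give the canonical filtration of $F^*F_*E$; see \cite{Sun}. Its graded pieces are $E\otimes T^l$, where $T^\bullet$ is the symmetric algebra of $\Omega_Y$ modulo the $p$-th powers of $1$-forms. Put $N=n(p-1)$. Multiplication $T^l\otimes T^{N-l}\to T^N\cong\omega_Y^{p-1}$ is a perfect pairing. Hence $T^l$ embeds in $T_Y^{\otimes(N-l)}\otimes\omega_Y^{p-1}$. The lemma follows since $L_{\max}(T_Y)=-\mu<0$.
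\end{proof}

\begin{lemma}\label{bound}
Let $i\geq0$ be an integer, and $E\subset V$ a nonzero coherent $\sO_Y$-submodule with $E_y\subset V_y(i\ell_y)$ for all $y$ of codimension one.
\begin{itemize}
\item[(i)] $p\,L_{\max}(E)\leq\lambda+(i+1)D+(p-1)\kappa$.
\item[(ii)] A nonzero map $G\to E$ gives a nonzero map $F^*G\to(\sR\oplus\sQ)((i+1)\Delta)$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{primitive}, $\rho_0$ maps $E$ into $F_*(\sR(i\Delta))$, and $\rho_1$ embeds the kernel in $F_*(\sQ((i+1)\Delta))$. Now (i) follows from Lemma \ref{push}, and (ii) from adjunction.
\end{proof}

The lemma applies with $i=0$ to the subsheaves of $\iota(\sR)+\sigma(f_*\Omega_X)$.

\begin{proposition}\label{vanish}
We have $M=0$.
\end{proposition}

\begin{proof}
Suppose that $M\neq0$. As a quotient of $\Omega_Y$, it has rank $m\leq n$ and degree at least $m\mu$.

{\itshape Step 1: First lower bound for $\lambda$.} Lemma \ref{bound} (ii), applied to $\Omega_Y\to M$, gives
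$$
x:=\lambda+D-p\mu\geq0 .
$$

{\itshape Step 2: Upper bound for $\lambda$.} Put $\theta=(\lambda+D+(p-1)\kappa)/p$. We claim that
$$
\frac{\lambda+n\mu}{n+1}\leq\theta .
$$
Step 1 gives $\mu\leq\theta$, so we may assume $\lambda>\mu$. If $\lambda=L_{\max}(\sR)$, then Lemma \ref{bound} (i) for $\iota(\sR)$ gives $\lambda\leq\theta$, which suffices.

Otherwise $\lambda=L_{\max}(\sQ)$. The map $\Car$ sends $E=\sigma(f_*\Omega_X)$ onto $\sQ$. Its kernel lies between $M$ and $s(\Omega_K)$, so it has rank $m$ and degree at least $m\mu$. For $j\gg0$, choose a subsheaf of $F^{j*}\sQ$ of rank $r\geq1$ and slope $p^j\lambda$. Its inverse image in $F^{j*}E$ shows that
$$
L_{\max}(E)\geq\frac{r\lambda+m\mu}{r+m}\geq\frac{\lambda+n\mu}{n+1}.
$$
The claim follows from Lemma \ref{bound} (i). In terms of $x$ it reads
\begin{equation}\label{upper}
(p-n-1)x+(p-1)\bigl(p\mu-(n+1)\kappa\bigr)\leq pD .
\end{equation}

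{\itshape Step 3: Second lower bound for $\lambda$.} Take the elements $z_y$ of Proposition \ref{gain}. Choose a coherent sheaf $M\subset M'\subset s(\Omega_K)$ with stalk $M_y+\sO_y\cdot z_y$ at each wild point, and stalk $M_y$ at the other points of codimension one. Then $M'_y\subset V_y(2\ell_y)$, and $M'_y/M_y$ has length at least $\ell_y$. So $M'$ has slope at least $\mu+D/n$. Lemma \ref{bound} (i) with $i=2$ gives
$$
p(\mu+D/n)\leq\lambda+3D+(p-1)\kappa ,
$$
that is, $(p-2n)D\leq n(x+(p-1)\kappa)$. Since $p\geq4n$, we obtain
\begin{equation}\label{lower}
pD\leq2n\bigl(x+(p-1)\kappa\bigr).
\end{equation}

{\itshape Step 4: Conclusion.} Together, \eqref{upper} and \eqref{lower} give
$$
(p-3n-1)x+(p-1)\bigl(p\mu-(3n+1)\kappa\bigr)\leq0 .
$$
The first term is nonnegative, and the second is positive by \eqref{hyp}. This is a contradiction.
\end{proof}

\subsection{Deformations}
The following criterion is the usual blowing-down argument, as in \cite{BW}, \cite{Ran} and \cite{CvS}. It holds for any fibration, and we include the proof because \S4 uses it.

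\begin{lemma}\label{criterion}
If $\Hom(\Omega_Y,R^1f_*\sO_X)=0$, then $f$ is stable.
\end{lemma}

\begin{proof}
We show by induction on the length of $A$ that $Y_A=(Y,f_*\sO_{X_A})$ is a deformation of $Y$. Let $I\subset A$ be an ideal of length one. There is an exact sequence
$$
0\to I\otimes_k\sO_Y\to f_*\sO_{X_A}\to\sO_{Y_{A/I}}\to I\otimes_kR^1f_*\sO_X .
$$
The last map sends a function to the \v Cech coboundary of its local liftings. It is an $A$-linear derivation with values in an $\sO_Y$-module, so it factors through an $\sO_Y$-linear map
\begin{equation}\label{ob}
o:\Omega_Y\to I\otimes_kR^1f_*\sO_X .
\end{equation}
By hypothesis $o=0$. Hence $Y_A$ is a square-zero extension of $Y_{A/I}$ by $I\otimes_k\sO_Y$, and it is flat over $A$ by the local criterion of flatness.

If $X_A\to Y'_A$ is another extension of $f$, then $\sO_{Y'_A}\to f_*\sO_{X_A}$ is a map of flat deformations of $\sO_Y$. It is therefore an isomorphism.
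\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{vanish} and \ref{gain} there are no wild points. So $\Delta=0$, and $R^1f_*\sO_X=\sR$ by Lemma \ref{codim2}. As $s=0$, the map $\sigma$ descends to $Q$, and $\iota+\sigma$ embeds $\sR\oplus\sQ$ in $V$.

By Lemma \ref{bound} (ii), a nonzero map $G\to\sR\oplus\sQ$ gives nonzero maps $F^{j*}G\to\sR\oplus\sQ$ for all $j$, defined outside codimension two. Then $p^jL_{\min}(G)\leq\lambda$ for all $j$, which is impossible if $L_{\min}(G)>0$. This proves the vanishing. Stability follows from Lemma \ref{criterion} on taking $G=\Omega_Y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) For a curve of genus $\geq2$ we have $\mu=\kappa>0$, so \eqref{hyp} says that $p>4$. Over a complete local ring, the extensions over the Artinian quotients are compatible by uniqueness. The resulting formal curve and morphism are algebraic by Grothendieck's existence theorem.

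(ii) Let $Y_0$ be the complex variety, with an ample divisor $H$, and let $G$ be a nonzero torsion-free quotient of $\Omega_{Y_0}$. Since $K_{Y_0}$ is pseudo-effective, so is $\det G$, by the theorem of Campana--P\u aun \cite{CP}. If its degree were zero, it would be numerically trivial. The determinant of the kernel would then be a big line bundle inside $\Omega^q_{Y_0}$ with $q<n$. This contradicts Bogomolov's theorem \cite{Bo} that such a line bundle has Iitaka dimension at most $q$. Hence $\mu_{\min}(\Omega_{Y_0})>0$.

By the Mehta--Ramanathan restriction theorem and Hartshorne's criterion, $\Omega_{Y_0}$ is ample on a general complete intersection curve of large degree. So is the $\mathbb Q$-twist $\Omega_{Y_0}\langle-\epsilon H\rangle$ for some rational $\epsilon>0$. Ampleness is an open condition. After shrinking $\Spec B$, the same therefore holds on the general complete intersection curve of that degree in each fibre $Y$. Restricting the quotients of $F^{j*}\Omega_Y$ to such curves gives $L_{\min}(\Omega_Y)\geq\epsilon H^n$. As $K_Y\cdot H^{n-1}$ is constant, \eqref{hyp} holds once finitely many primes are inverted.
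\end{proof}

\section{Frobenius twist over a ramified base}
In this section $p$ is arbitrary, and $\pi$ is a uniformizer of $\Lambda$.

\subsection{Small ramification}\label{small}
Let $g:\sX\to\sC$ be as in Theorem \ref{twist}, and put $X=\sX_k$. Since $\sC$ is normal, $g_*\sO_{\sX}=\sO_{\sC}$. So $g_k$ has connected fibres, and it is a fibration $f:X\to C$ followed by an $r$-fold Frobenius for some $r\geq0$.

Let $A$ be the completed local ring of $\sC$ at the generic point of $\sC_k$. Put $L=k(C)$ and
$$
B_j=H^0(\sX\times_{\sC}\Spec A,\ \sO/\pi^j).
$$
Then $B_1=L$ and $A/\pi=L^{p^r}$, and $\varprojlim B_j=A$ by the theorem on formal functions. The images $L_j\subset L$ of the $B_j$ form a decreasing chain of fields, each of the form $L^{p^i}$. Since the $B_j$ have finite length over $A$, we have $L_j=L^{p^r}$ for $j\gg0$.

\begin{proof}[Proof of Theorem \ref{twist} (i)]
Suppose that $e<p$ and $r\geq1$. Let $a$ be the largest index with $L_a\neq L^{p^r}$.

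{\itshape Step 1: An approximate equation.} Since $pa\geq a+e$, the $p$-th powers of local liftings of any $\tau\in B_a$ glue to an element $\tau^p\in B_{a+e}$. In particular $L_a^p\subset L_{a+1}$, so $L_a=L^{p^{r-1}}$. Choose $\tau\in B_a$ whose reduction $\bar\tau$ generates $L_a$ over $A/\pi$, and let $t\in A$ lift $\bar\tau^p$.

Suppose that $\tau^p-t$ has $\pi$-adic order $m\leq e$. Its leading coefficient lies in $L_{a+e-m}\subset L_a$, so it equals $Z(\bar\tau)$ for some $Z\in A[T]$ of degree $<p$. If $Z$ is constant modulo $\pi$, we change $t$ so as to increase $m$. After finitely many changes, either $Z$ is nonconstant modulo $\pi$, or $\tau^p\equiv t\pmod{\pi^{e+1}}$. In the latter case we set $m=e$ and $Z=0$. Put
$$
\Psi(T)=T^p-\pi^mZ(T)-t .
$$
The reduction of $\Psi'/\pi^m$ is a nonzero polynomial of degree $<p$, so its value $u\in L$ at $\bar\tau$ is nonzero. Every local lifting $\tau_\alpha$ of $\bar\tau$ satisfies $\Psi(\tau_\alpha)\equiv0\pmod{\pi^{m+1}}$, and
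\begin{equation}\label{hensel}
\frac{\Psi(\tau_\alpha+\pi T)}{\pi^{m+1}}\equiv c_\alpha+uT+\epsilon T^p\pmod\pi .
\end{equation}
Here $c_\alpha$ is the reduction of $\Psi(\tau_\alpha)/\pi^{m+1}$, and $\epsilon$ is $1$ if $m=p-1$ and $0$ otherwise.

{\itshape Step 2: $\bar\tau$ lifts modulo $\pi^2$.} Let $x$ be the class of $(\tau_\beta-\tau_\alpha)/\pi$ in the generic stalk of $R^1f_*\sO_X$. Then $x=o(d\bar\tau)$, where $o$ is the map \eqref{ob} for the deformation $\sX\otimes\Lambda/\pi^2$. By \eqref{hensel} we have $ux+\epsilon F(x)=0$.

Suppose that $x\neq0$. Let $N$ be the saturation of $o(\Omega_C)$ in $R^1f_*\sO_X$ modulo torsion. It is a line bundle with $\deg N\geq\deg\Omega_C>0$. The relation shows that Frobenius induces a nonzero map $F^*N\to N$, which is impossible. Hence $x=0$.

{\itshape Step 3: $\bar\tau$ lifts to all orders.} By Step 2 we can choose the $\tau_\alpha$ to agree modulo $\pi^2$. Then the $c_\alpha$ glue to an element $c\in L$. The polynomial $c+uT+\epsilon T^p$ is separable, and $L$ is purely inseparable over $A/\pi$. So it has a simple root in $L\otimes_AA'$ for some finite unramified extension $A'$ of $A$.

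By Hensel's lemma, this root gives local roots of $\Psi$ on the formal completion of $\sX\times_\sC\Spec A'$. They glue by uniqueness, and define an element of $A'$ with reduction $\bar\tau$. But $\bar\tau$ is inseparable over $A/\pi$, a contradiction.
\end{proof}

\subsection{Large ramification}
We first construct a smooth stack with the required behaviour. We then approximate it by a projective scheme, following the method of Godeaux and Serre in the form used for stacks in \cite{KV}.

\begin{proof}[Proof of Theorem \ref{twist} (ii)]
Put $q=p^r\leq e$. Let $C$ be a curve of genus $\geq2$ and $\varphi:C\to C^{(q)}$ its $r$-fold relative Frobenius. Lift $C$ and $C^{(q)}$ to $W(k)$, and let $\sD$ and $\sC$ be the base changes of these liftings to $\Lambda$. Modulo $\pi^q$ they are constant families, so $\varphi$ is defined between them there.

{\itshape Step 1: A smooth groupoid.} Let $P$ be the dilatation of $\sD\times_\Lambda\sC$ along the graph of $\varphi$ modulo $\pi^q$. Locally it is obtained by adjoining $z/\pi^q$, where $z$ lifts an equation of the graph. It is smooth over $\Lambda$, and $P_k$ is an affine line bundle over $C$. For $S$ flat over $\Lambda$,
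$$
P(S)=\{(d,c)\in\sD(S)\times\sC(S):\ c\equiv\varphi(d)\bmod\pi^q\}.
$$
Let $\Gamma$ be the dilatation of $P\times_\Lambda\sD$ along the graph of $P\to\sD$ modulo $\pi$. It is smooth over $P$. For flat $S$, its points are the triples $(d,c,d')$ with $(d,c)\in P(S)$ and $d'\equiv d\bmod\pi$. The last condition implies $\varphi(d')\equiv\varphi(d)\bmod\pi^q$, so $(d',c)\in P(S)$. Thus $\Gamma(S)$ is an equivalence relation on $P(S)$. As $\Gamma$ and its fibre powers over $P$ are flat, $\Gamma\rightrightarrows P$ is a smooth groupoid.

The quotient $\sS=[P/\Gamma]$ is a smooth algebraic stack over $\Lambda$. The morphism $\sS\to\sC$ is an isomorphism on generic fibres. On special fibres it factors through $\varphi$, because $d$ modulo $\pi$ is $\Gamma$-invariant.

{\itshape Step 2: Properness.} Let $z$ be a local equation of the diagonal of $\sD\times_\Lambda\sD$. On $P\times_\sC P$ we have $\varphi(d)\equiv\varphi(d')\bmod\pi^q$, so $z^q$ is divisible by $\pi^q$ there. The morphism $\Gamma\to P\times_\sC P$ is affine, and its algebra is locally generated by the integral element $z/\pi$. So it is finite, and $\sS$ has finite diagonal.

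The morphism $P\to\sC$ is surjective and equidimensional between regular schemes, hence flat. The generic fibre of $P\times_\sC P$ is therefore dense, and $\Gamma\to P\times_\sC P$ is surjective. Thus $\sS\to\sC$ is bijective on geometric points. By \cite{KM}, $\sS$ is proper over a separated coarse space. By Zariski's main theorem this coarse space is $\sC$.

{\itshape Step 3: A vector bundle.} A stack of finite type over a noetherian base with quasi-finite diagonal admits a finite surjection from a scheme (Theorem 2.7 \cite{EHKV}). Normalizing a dominant component, we get a finite surjection $Z\to\sS$ with $Z$ normal and integral. The scheme $Z$ is finite over $\sC$, so it is projective and two-dimensional, hence Cohen--Macaulay. As $\sS$ is regular, $Z\to\sS$ is flat.

Let $E$ be the direct image of $\sO_Z$. The stabilizer of a geometric point of $\sS$ acts freely on the fibre of $Z$, hence faithfully on the fibre of $E$. Let $\sP\to\sS$ be the bundle of lines in $(E\oplus\sO)^{\oplus N}$. A line whose $N$ components span the fibre of $E\oplus\sO$ has trivial stabilizer. Indeed, an element fixing it acts on $E\oplus\sO$ by a scalar, and this scalar is $1$. So for large $N$, the locus of nontrivial stabilizers is a closed subset of $\sP_k$ of codimension at least three in $\sP_k$.

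{\itshape Step 4: Cutting down.} The stack $\sP$ has a finite flat cover by the projective scheme $\sP\times_\sS Z$. Its coarse space $\sY$ is thus the quotient of a projective scheme by a finite flat groupoid, and is projective (\S4 \cite{Ry}). The morphism $\sP\to\sY$ is an isomorphism where the stabilizers are trivial. Let $m$ be the relative dimension of $\sY$. Outside a closed subset of $\sY_k$ of dimension at most $m-3$, the scheme $\sY$ is smooth over $\Lambda$ and maps to $\sS$.

By Bertini's theorem, $m-2$ general hyperplanes cut out a smooth surface in $\sY_k$ which avoids that subset. Lifting them to $\Lambda$ gives a smooth projective $\Lambda$-scheme $\sX$ and a morphism
$$
g:\sX\to\sS\to\sC .
$$
In characteristic zero, the geometric fibres of $g$ are intersections of $m-2$ hypersurfaces in $\mathbb P^{m-1}$, so they are nonempty and connected. Hence the morphism of generic fibres is a fibration. By Step 1, $g_k$ factors through $\varphi$.
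\end{proof}

\begin{remark}\label{last}
Let $f$ be the fibration in the Stein factorization of $g_k$. If it extended to every $\sX\otimes\Lambda/\pi^j$, we would have $L_j=L$ for all $j$ in the notation of \S\ref{small}, which is false. So in every characteristic there is a surface which lifts projectively to characteristic zero and has a fibration over a curve of genus $\geq2$ which is not stable. For $p\geq5$, Corollary \ref{cor} shows that this surface does not lift to $W_2$.
\end{remark}

\end{document}
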